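\documentclass[10pt,leqno]{amsart}
\usepackage[letterpaper,textwidth=6.2truein,textheight=8.6truein,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\conv}{conv}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Ball Coverings of Spaces of Operators]
{Ball Coverings of Spaces of Operators: Characterizations and Counterexamples}
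\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every Banach space \(X\), the algebra \(\B(X)\) has the ball-covering property (BCP) if and only if \(X^*\) has it.
More generally, when \(F\) is separable, a space of operators from \(E\) to \(F\) containing the finite-rank operators has the BCP exactly when \(E^*\) does.
For a real space \(X\), we show that \(\B(X)\) has the BCP for every equivalent norm on \(X\) if and only if \(X\) is slicely countably determined.

For general ranges, the BCP of \(E^*\) and \(F\) does not imply that of \(\B(E,F)\).
We characterize the domains for which it always does.
They exclude \(c_0\), and the spaces that belong to this class under all renormings are the separable spaces with the Radon--Nikod\'ym property.
We also construct dual spaces with almost optimal uniform ball coverings whose injective tensor squares fail the BCP.
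A further example answers a question of Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska on countable \(\pi\)-bases.
\end{abstract}
\maketitle

\section{Introduction}
Following Cheng \cite{Cheng06}, a normed space has the ball-covering property (BCP) when its unit sphere lies in a countable union of balls that miss the origin.
If the balls have bounded radii and stay a fixed positive distance from the origin, the space has the uniform ball-covering property (UBCP) of Luo and Zheng \cite{LZ21}.
The index \(\bc\) of Guirao, Lissitsin and Montesinos \cite{GLM19} records how far from the origin the balls can be kept.
Its largest possible value is \(1\), and it takes this value on every separable space.

Spaces of operators are usually nonseparable, and deciding which of them have the BCP is a central problem of the subject.
Liu, Liu, Lu and Zheng \cite{LLLZ22} showed that \(\B(c_0)\) and \(\B(\ell_p)\), \(1\leq p<\infty\), have the BCP, whereas \(\B(L_1[0,1])\) does not.
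The negative result comes from their necessary condition \cite[Theorem~3.2]{LLLZ22}:
\begin{equation}\label{eq:necessary}
\B(E,F)\text{ has the BCP}\quad\Longrightarrow\quad E^*\text{ and }F\text{ have the BCP}.
\end{equation}
Later work supplied sufficient conditions.
Bao, Liu and Shen \cite{BLS25,BLS27} and Siju and Zheng \cite{SZ26} derived the UBCP from unconditional approximations of the identity.
Liu and Shen \cite{LS26} obtained it when \(E^*\) is separable and \(F\) is a separable uniformly convex space whose identity is approximated by nearly contractive finite-rank projections.

A second line of work uses strongly exposed points, in the real setting.
Langemets, M{\~o}ttus and Saealle \cite{LMS26} proved in this way that \(\B(L_p[0,1])\) has the UBCP for \(1<p<\infty\).
Mishra, Paul, Sain and Sohel \cite{MPSS26} took up the problem of reversing \eqref{eq:necessary}.
They established the converse when the strongly exposing functionals are dense in \(E^*\) or the points of Fr\'echet differentiability are dense in \(F\).
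This covers the case where \(E\) or \(F^*\) has the Radon--Nikod\'ym property (RNP).

Here we settle the converse problem.
It has a positive answer for every separable range and for every algebra \(\B(X)\), and a negative answer in general.

\begin{theorem}\label{thm:A}
Let \(E,F\) be Banach spaces with \(\bc(F)=1\); for instance, let \(F\) be separable.
A linear subspace of \(\B(E,F)\) containing \(\F(E,F)\) has the BCP if and only if \(E^*\) has the BCP, and the centres can then be taken of rank one.
In particular, for every Banach space \(X\),
\[\B(X)\text{ has the BCP}\quad\Longleftrightarrow\quad X^*\text{ has the BCP}.\]
\end{theorem}

No approximation property or extremal structure is assumed.
Unlike the UBCP results above, the theorem gives no bound on the radii.

The second result is the isomorphic counterpart of Theorem~\ref{thm:A}.
It involves the slicely countably determined (SCD) spaces of Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska \cite{AKMMS10}; see Definition~\ref{def:scd}.
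This class contains the separable spaces with the RNP and the separable spaces without copies of \(\ell_1\).

\begin{theorem}\label{thm:B}
For a real Banach space \(X\), the following are equivalent.
\begin{enumerate}
\item \(\B(X)\) has the BCP for every equivalent norm on \(X\).
\item \(X^*\) has the BCP for every equivalent norm on \(X\).
\item \(X\) is an SCD space.
\end{enumerate}
\end{theorem}

The closest earlier result is \cite[Theorem~A]{LMS26}: for separable \(X\), the ball \(B_X\) is an SCD set exactly when \(\bc(X^*)=1\).
The same paper shows that \(X^*\) may have the BCP although \(B_X\) is not SCD.
It also disproves the BCP for the dual of a particular non-SCD space from \cite{LP26}.
The main point of Theorem~\ref{thm:B} is that every non-SCD space has a renorming for which the dual loses the BCP altogether.
Only dual norms and induced operator norms vary here; arbitrary renormings are studied in \cite{LSS26}.

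The hypothesis \(\bc(F)=1\) in Theorem~\ref{thm:A} cannot be replaced by any smaller lower bound for the index, even if \(E^*\) and \(F\) have the UBCP.

\begin{theorem}\label{thm:C}
For every \(0<\delta<1\) there are a separable Banach space \(X\), a number \(a>1\) and vectors \(z_k\in S_{X^*}\) such that
\[S_{X^*}\subseteq\bigcup_{k\geq1}B(az_k,a-\delta),\]
but no linear subspace of \(\B(X,X^*)\) containing \(\F(X,X^*)\) has the BCP.
In particular, \(\B(X,X^*)\) and the injective tensor product \(X^*\widehat\otimes_\varepsilon X^*\) fail the BCP.
\end{theorem}

We finally identify the domains for which \eqref{eq:necessary} can be reversed for all ranges.
The condition, stated in Definition~\ref{def:conical}, asks that in every nonzero quotient of \(E\) the images of suitable slices of \(B_E\) concentrate along a ray.

\begin{theorem}\label{thm:D}
Let \(E\) be a Banach space.
\begin{enumerate}
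\item \(\B(E,F)\) has the BCP for every \(F\) with the BCP if and only if \(E\) is separable and \(B_E\) is conically dentable in quotients.
\item If \(B_E\) is not dentable, then \(\B(E,F)\) fails the BCP for some \(F\) with the UBCP. This applies to \(E=c_0\).
\item The conditions in \textup{(1)} hold for every equivalent norm on \(E\) if and only if \(E\) is separable and has the RNP.
\end{enumerate}
\end{theorem}

Sufficiency in (3) is due to \cite{MPSS26} for real spaces.
Necessity shows that their hypothesis on the domain is optimal among isomorphic conditions.

We also obtain two results on SCD sets.
The unit ball of a projective tensor product is SCD if and only if the unit balls of both factors are (Corollary~\ref{cor:tensor}); earlier results \cite[Section~4]{LLMR24} rely on denting points in one factor.
Example~\ref{ex:pi-base} is an SCD unit ball with no countable \(\pi\)-base for the weak topology.
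It answers a question posed in \cite{AKMMS10,KPW18} and recalled in \cite{LP26}.

Section~\ref{sec:slices} translates ball coverings into statements about slices.
Section~\ref{sec:operators} proves Theorem~\ref{thm:A} by a category argument on the closure of the extreme points of \(B_{F^*}\).
Section~\ref{sec:renorming} obtains the norm needed for Theorem~\ref{thm:B} from a generic compact set of functionals.
Section~\ref{sec:ranges} constructs the nonseparable ranges used in Theorems~\ref{thm:C} and~\ref{thm:D}.

We use the notation below.
\begin{itemize}
\item \(\B(E,F)\) and \(\F(E,F)\) are the bounded and the finite-rank operators from \(E\) to \(F\), with the operator norm, and \(\B(X)=\B(X,X)\).
\item For \(f\in E^*\) and \(y\in F\), the operator \(f\otimes y\) sends \(x\) to \(f(x)y\).
\item \(B_Z\) is the closed unit ball of \(Z\), \(S_Z\) is its unit sphere, and \(B(z,r)\) is an open ball.
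\item A slice of a bounded set \(A\subseteq E\) is a nonempty set \(\{x\in A:\re f(x)>c\}\) with \(f\in E^*\). In a dual space, it is a weak-star slice if \(f\) belongs to the predual.
\item For \(z\in Z\) and a nonempty bounded set \(S\subseteq Z^*\), we put \(m(z,S)=\inf_{\phi\in S}\re\phi(z)\).
\end{itemize}
All spaces are nonzero.
Scalars are real in Section~\ref{sec:renorming}, and real or complex elsewhere.

\section{Slice criteria and ball coverings}\label{sec:slices}
We first describe ball coverings by positivity on countably many slices.
We then apply this description to the range space and to products of slices.

\begin{definition}
Let \(0\leq\alpha<1\).
A normed space \(Z\) has the \(\alpha\)-BCP if \(S_Z\subseteq\bigcup_{j\geq1}B(z_j,r_j)\) with \(\norm{z_j}-r_j>\alpha\) for all \(j\).
The BCP is the \(0\)-BCP.
The UBCP requires such a covering with \(\alpha>0\) and \(\sup_jr_j<\infty\).
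We write \(\bc(Z)=1\) if \(Z\) has the \(\alpha\)-BCP for every \(0\leq\alpha<1\).
\end{definition}

\begin{definition}\label{def:scd}
A nonempty bounded convex set is SCD if it has a countable family of slices such that each of its slices contains a member of the family.
A Banach space is SCD if it is separable and all its nonempty bounded convex subsets are SCD.
\end{definition}

We call \(N\subseteq B_{Z^*}\) norming if \(\norm z=\sup_{\phi\in N}\re\phi(z)\) for all \(z\in Z\).
The next lemma adapts the proof of \cite[Theorem~A]{LMS26}.

\begin{lemma}\label{lem:slice}
Let \(N\subseteq B_{Z^*}\) be norming.
Then \(Z\) has the \(\alpha\)-BCP if and only if there are weak-star slices \((S_j)_{j\geq1}\) of \(N\) such that every \(z\in S_Z\) satisfies \(m(z,S_j)>\alpha\) for some \(j\).
\end{lemma}
\begin{proof}
Given a covering, we choose \(r_j+\alpha<c_j<\norm{z_j}\) and let \(S_j=\{\phi\in N:\re\phi(z_j)>c_j\}\).
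If \(z\in B(z_j,r_j)\), then \(m(z,S_j)\geq c_j-r_j>\alpha\).

Conversely, after shrinking the slices, we may write \(S_j=\{\phi\in N:\re\phi(u_j)>1-t_j\}\) with \(u_j\in S_Z\) and \(0<t_j<1\).
Let \(a_j=2/t_j\) and \(z\in S_Z\).
The number \(\re\phi(a_ju_j-z)\) is at most \(a_j-m(z,S_j)\) for \(\phi\in S_j\), and at most \(a_j(1-t_j)+1=a_j-1\) for \(\phi\in N\setminus S_j\).
Hence
\[\norm{a_ju_j-z}\leq a_j-m(z,S_j).\]
The balls \(B(a_ju_j,r)\) with rational \(0<r<a_j-\alpha\) therefore cover \(S_Z\).
\end{proof}

For \(Z=E^*\) we can take \(N=B_E\).
Using all rational \(\alpha\), we recover the equivalence
\begin{equation}\label{eq:scd}
B_E\text{ is SCD}\quad\Longleftrightarrow\quad\bc(E^*)=1
\end{equation}
of \cite{LMS26}.
We also recover the fact \cite{GLM19} that \(E\) is separable whenever \(E^*\) has the BCP.
Indeed, if \(x_j\in S_j\), then no nonzero functional vanishes on all the \(x_j\).

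A \(\pi\)-base of a topological space is a family of nonempty open sets such that every nonempty open set contains one of them.
Connections between slices, extreme points and \(\pi\)-bases go back to \cite{AKMMS10}.

\begin{lemma}\label{lem:boundary}
Suppose that \(\bc(F)=1\), and let \(K\) be the weak-star closure of the set of extreme points of \(B_{F^*}\).
Then \((K,w^*)\) has a countable \(\pi\)-base consisting of weak-star slices of \(K\).
\end{lemma}
\begin{proof}
The set \(K\) is norming.
We collect the slices of \(K\) given by Lemma~\ref{lem:slice} for all rational \(\alpha\in(0,1)\).
A nonempty relatively open set \(U\subseteq K\) contains an extreme point of \(B_{F^*}\).
By Choquet's lemma \cite[Chapter~3]{FHHMZ11}, the weak-star slices containing an extreme point form a base of its neighbourhoods in \(B_{F^*}\).
Thus \(U\) contains \(\{y^*\in K:\re y^*(y)>\alpha\}\) for some \(y\in S_F\) and some rational \(\alpha\in(0,1)\).
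One of the collected slices satisfies \(m(y,S)>\alpha\), and it lies in \(U\).
\end{proof}

For \(x\in E\) and \(y^*\in F^*\), let \(\omega_{x,y^*}\) be the functional \(T\mapsto y^*(Tx)\).

\begin{lemma}\label{lem:product}
Let \(\F(E,F)\subseteq Z\subseteq\B(E,F)\) be a linear subspace, and let \(K\subseteq B_{F^*}\) be norming and invariant under unimodular scalars.
Let \((S_i)\) be a sequence of slices of \(B_E\) and \((V_j)\) a sequence of weak-star slices of \(K\).
Suppose that for every \(T\in S_Z\) there are \(i,j\) with
\[\inf\{\re y^*(Tx):x\in S_i,\ y^*\in V_j\}>\alpha.\]
Then \(Z\) has the \(\alpha\)-BCP, with centres of rank one.
\end{lemma}
\begin{proof}
For each pair \(i,j\), we choose \(f\in S_{E^*}\), \(y\in S_F\) and \(0<t<1\) such that
\[\{x\in B_E:\re f(x)>1-t\}\subseteq S_i\quad\text{and}\quad\{y^*\in K:\re y^*(y)>1-t\}\subseteq V_j.\]
The set \(N=\{\omega_{x,y^*}:x\in B_E,\ y^*\in K\}\) is norming for \(Z\).
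Let \(\Sigma_{ij}=\{\omega\in N:\re\omega(f\otimes y)>1-t\}\).
If \(\omega_{x,y^*}\in\Sigma_{ij}\), we multiply \(x\) and \(y^*\) by conjugate unimodular scalars to arrange that \(f(x)\geq0\).
Then \(f(x)\re y^*(y)>1-t\), so \(x\in S_i\) and \(y^*\in V_j\).
Hence Lemma~\ref{lem:slice} applies to the slices \(\Sigma_{ij}\).
The centres in its proof are multiples of the operators \(f\otimes y\).
\end{proof}

\section{Ball coverings of operator subspaces}\label{sec:operators}
If \(E^*\) has the BCP, then each nonzero functional \(T^*y^*\) is positive on one of countably many slices of \(B_E\).
We need a single slice that serves a whole open set of functionals \(y^*\).
A category argument provides it, much as in Namioka's work on separate and joint continuity \cite{Namioka74}.

\begin{theorem}\label{thm:operator}
Let \(\F(E,F)\subseteq Z\subseteq\B(E,F)\) be a linear subspace, and let \(0\leq\alpha<1\).
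\begin{enumerate}
\item If \(Z\) has the \(\alpha\)-BCP, then so do \(E^*\) and \(F\).
\item If \(E^*\) has the \(\alpha\)-BCP and \(\bc(F)=1\), then \(Z\) has the \(\alpha\beta\)-BCP for every \(0<\beta<1\), with centres of rank one.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is a quantitative form of \eqref{eq:necessary}.
Let \((\Sigma_j)\) be the slices of \(\{\omega_{x,y^*}:x\in B_E,\ y^*\in B_{F^*}\}\) given by Lemma~\ref{lem:slice}, and choose \(\omega_{x_j,y_j^*}\in\Sigma_j\).
Then \(S_j=\{x\in B_E:\omega_{x,y_j^*}\in\Sigma_j\}\) is a slice of \(B_E\).
We fix \(y\in S_F\) and write \(y_j^*(y)=s_j\theta_j\), where \(0\leq s_j\leq1\) and \(|\theta_j|=1\).
For each \(f\in S_{E^*}\) there is \(j\) with
\[\alpha<m(f\otimes y,\Sigma_j)\leq s_j\,m(f,\theta_jS_j).\]
Hence \(m(f,\theta_jS_j)>\alpha\), and \(E^*\) has the \(\alpha\)-BCP.
For \(F\), we fix \(f\in S_{E^*}\) and argue in the same way with the slices \(\{y^*\in B_{F^*}:\omega_{x_j,y^*}\in\Sigma_j\}\).

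To prove (2), let \((S_i)\) be the slices of \(B_E\) given by Lemma~\ref{lem:slice}.
Let \(K\) and its \(\pi\)-base \((V_j)\) be as in Lemma~\ref{lem:boundary}.
We fix \(T\in S_Z\).
The set
\[U=\{y^*\in K:\norm{T^*y^*}>\beta\}\]
is nonempty because \(K\) is norming, and it is open in \(K\) by weak-star lower semicontinuity.
For \(i,n\geq1\), the set
\[K_{i,n}=\{y^*\in K:\re y^*(Tx)\geq\alpha\beta+1/n\text{ for all }x\in S_i\}\]
is weak-star closed.
Each \(y^*\in U\) satisfies \(m(T^*y^*,S_i)>\alpha\norm{T^*y^*}\geq\alpha\beta\) for some \(i\), so these sets cover \(U\).
Since \(K\) is compact, Baire's theorem shows that some \(K_{i,n}\) has nonempty interior in \(K\).
It contains some \(V_j\), and therefore
\[\re y^*(Tx)\geq\alpha\beta+1/n\qquad(x\in S_i,\ y^*\in V_j).\]
Lemma~\ref{lem:product} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion is Theorem~\ref{thm:operator} with \(\alpha=0\).
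If \(X^*\) has the BCP, then \(X\) is separable, so the first assertion applies with \(E=F=X\).
The reverse implication is Theorem~\ref{thm:operator}(1).
\end{proof}

For example, \(\B(X)\) has the BCP whenever a real space \(X\) has an unconditional basis with constant less than \(2\), since \(X^*\) then has the BCP by \cite[Theorem~B]{LMS26}.
The basis need not be shrinking.

\begin{corollary}\label{cor:tensor}
The unit ball of \(X\widehat\otimes_\pi Y\) is SCD if and only if \(B_X\) and \(B_Y\) are SCD.
\end{corollary}
Indeed, \((X\widehat\otimes_\pi Y)^*=\B(X,Y^*)\).
By Theorem~\ref{thm:operator}, this space has index \(1\) exactly when \(X^*\) and \(Y^*\) do, and \eqref{eq:scd} applies.

\section{Equivalent norms and slicely countably determined spaces}\label{sec:renorming}
All spaces in this section are real.
Starting from a non-SCD set, we construct a bounded convex neighbourhood \(C\) of the origin with the following property.
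For any countably many slices of \(C\), some nonzero functional has the same supremum on each of them as on \(C\).
The closure of \(C-C\) is then the required unit ball.

\subsection{Compact sets of functionals}
\begin{lemma}\label{lem:kernel}
Let \(X\) be separable and not SCD.
There are a bounded closed convex neighbourhood \(A\) of \(0\) and a nonempty weak-star compact set \(L\subseteq X^*\) with the following property.
Whenever \(U\subseteq A\) is relatively weakly open, \(V\subseteq L\) is relatively weak-star open, and both are nonempty, there are \(x\in U\) and \(f\in V\) with \(f(x)>1\).
\end{lemma}
\begin{proof}
Let \(A_0\subseteq X\) be a bounded convex set that is not SCD, and let \(Q\) be a countable dense subset of \(A_0\).
For \(x_0\in Q\) and a slice \(S\) of \(A_0\), we define
\[H(S,x_0)=\{f\in X^*:f(x-x_0)\leq2\text{ for all }x\in S\}.\]
Every slice of \(A_0\) contains a point \(x_0\in Q\), and can thus be written as \(\{x\in A_0:f(x-x_0)<3\}\).
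It contains \(S\) whenever \(f\in H(S,x_0)\).
If \(X^*\) were covered by countably many sets \(H(S,x_0)\) for each \(x_0\in Q\), then \(A_0\) would be SCD.
We can therefore fix \(x_0\in Q\) and \(n\geq1\) such that \(nB_{X^*}\) has no such countable cover.

We remove from \(nB_{X^*}\) all its relatively weak-star open subsets that have such a countable cover, and call the remainder \(L\).
Since \(nB_{X^*}\) is compact and metrizable, the removed part has a countable cover itself.
Hence \(L\) is nonempty and compact, and no nonempty relatively open \(V\subseteq L\) lies in a set \(H(S,x_0)\).

Let \(A\) be the closure of \(A_0-x_0+n^{-1}B_X\).
Each slice of \(A\) contains a set \(S-x_0+u\), where \(S\) is a slice of \(A_0\) and \(\norm u\leq1/n\).
Given \(V\), there are \(x\in S\) and \(f\in V\) with \(f(x-x_0)>2\), and then \(f(x-x_0+u)>1\).
This proves the assertion when \(U\) is a slice.

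By Bourgain's lemma, every nonempty relatively weakly open \(U\subseteq A\) contains a convex combination \(\sum_{i=1}^r\lambda_iS_i\) of slices of \(A\); see \cite[Section~2]{AKMMS10}.
Starting with \(V_0=V\), we successively choose \(x_i\in S_i\) so that \(V_i=\{f\in V_{i-1}:f(x_i)>1\}\) is nonempty.
Then \(x=\sum_i\lambda_ix_i\) and any \(f\in V_r\) have the required property.
\end{proof}

We would like to cut \(A\) by the inequalities \(f(x)<1\), \(f\in L\), but this may remove too much.
The next proposition makes the cut with a generic compact subset of \(L\).

\begin{proposition}\label{prop:generic}
Let \(X\) be separable and not SCD.
There are a bounded convex neighbourhood \(C\) of \(0\) and a nonempty weak-star compact set \(M\subseteq X^*\) such that
\begin{enumerate}
\item \(f(x)<1\) for all \(f\in M\) and \(x\in C\);
\item for every slice \(S\) of \(C\), the set \(\{f\in M:\sup_Sf=1\}\) is comeagre in \(M\).
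\end{enumerate}
\end{proposition}
\begin{proof}
We take \(A\) and \(L\) from Lemma~\ref{lem:kernel}.
Let \(\mathcal H\) be the space of nonempty closed subsets of the compact metrizable space \(L\).
It is compact in the Hausdorff metric.
For \(M\in\mathcal H\), let \(p_M(x)=\max_{f\in M}f(x)\).
For \(y\in A\), an open set \(V\subseteq L\) and \(\varepsilon>0\), we define
\begin{align*}
R(M,V,\varepsilon)&=\{z\in A:p_M(z)<1\text{ and }f(z)>1-\varepsilon\text{ for some }f\in M\cap V\},\\
\mathcal O(y,V)&=\{M\in\mathcal H:p_M(y)<1\text{ and }M\cap V\neq\emptyset\},\\
\mathcal G(y,V,\varepsilon)&=\{M\in\mathcal O(y,V):\norm{y-z}<\varepsilon\text{ for some }z\in\conv R(M,V,\varepsilon)\}.
\end{align*}
For fixed \(z\), the condition \(z\in R(M,V,\varepsilon)\) is open in \(M\).
Thus \(\mathcal O(y,V)\) and \(\mathcal G(y,V,\varepsilon)\) are open in \(\mathcal H\).

We claim that \(\mathcal G(y,V,\varepsilon)\) is dense in \(\mathcal O(y,V)\).
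Let \(\mathcal U\subseteq\mathcal O(y,V)\) be nonempty and open.
We choose a finite set \(\Phi\in\mathcal U\), a point \(f_0\in\Phi\cap V\) and a number \(c\) with
\[\max\{p_\Phi(y),1-\varepsilon\}<c<1.\]
Let \(V'\subseteq V\) be an open neighbourhood of \(f_0\) so small that \(f(y)<c\) for \(f\in V'\), and \(\Phi\cup\Psi\in\mathcal U\) for every finite \(\Psi\subseteq V'\).
The set \(U=\{x\in A:p_\Phi(x)<c\}\) is convex, is relatively weakly open in \(A\), and contains \(y\).
By Lemma~\ref{lem:kernel}, the points \(x\in U\) satisfying \(f(x)>1\) for some \(f\in V'\) are weakly dense in \(U\).
Mazur's theorem gives \(x_1,\dots,x_r\in U\), functionals \(f_1,\dots,f_r\in V'\) and convex coefficients \(\lambda_i\) such that
\[f_i(x_i)>1\quad(1\leq i\leq r)\quad\text{and}\quad\Bigl\|\sum_i\lambda_ix_i-y\Bigr\|<\varepsilon.\]
Let \(\Psi=\{f_1,\dots,f_r\}\) and \(M=\Phi\cup\Psi\in\mathcal U\).
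Since \(p_\Psi(y)<c<p_\Psi(x_i)\), there are \(0<\theta_i<1\) such that
\[z_i=y+\theta_i(x_i-y)\quad\text{satisfies}\quad p_\Psi(z_i)=c.\]
We have \(z_i\in U\) by convexity, so \(p_M(z_i)=c\), and this maximum is attained on \(\Psi\subseteq M\cap V\).
Hence \(z_i\in R(M,V,\varepsilon)\).
With \(\Lambda=\sum_i\lambda_i/\theta_i\geq1\), we obtain
\[\Bigl\|\sum_i\frac{\lambda_i}{\Lambda\theta_i}z_i-y\Bigr\|=\frac1\Lambda\Bigl\|\sum_i\lambda_ix_i-y\Bigr\|<\varepsilon.\]
Thus \(M\in\mathcal G(y,V,\varepsilon)\), which proves the claim.

Let \(y\) range over a countable dense set \(Q\subseteq A\), let \(V\) range over a countable base of \(L\), and let \(\varepsilon\) range over the positive rationals.
By Baire's theorem, we can choose \(M\in\mathcal H\) outside all the nowhere dense sets \(\mathcal O(y,V)\setminus\mathcal G(y,V,\varepsilon)\).
Then \(C=\{x\in A:p_M(x)<1\}\) is a bounded convex neighbourhood of \(0\) satisfying (1).

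Let \(S=\{x\in C:g(x)>b\}\) be a slice, where \(\norm g\leq1\).
It is relatively open in \(A\), so it contains some \(y\in Q\).
Let \(V\) be a basic open set meeting \(M\), and let \(0<\varepsilon<g(y)-b\) be rational.
Then \(M\in\mathcal O(y,V)\), and hence \(M\in\mathcal G(y,V,\varepsilon)\).
Consequently \(g>b\) at some point of \(\conv R(M,V,\varepsilon)\), and therefore at some point of \(R(M,V,\varepsilon)\).
That point belongs to \(S\).
It follows that the relatively open set \(\{f\in M:\sup_Sf>1-\varepsilon\}\) is dense in \(M\).
Intersecting these sets over \(\varepsilon\) gives (2).
\end{proof}

\subsection{The renorming theorem}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:A}, and (3) implies (2) by \eqref{eq:scd}.
Condition (2) forces \(X\) to be separable.
It remains to show that (2) fails when \(X\) is separable and not SCD.

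We take \(C\) and \(M\) from Proposition~\ref{prop:generic}.
The closure \(D\) of \(C-C\) is the unit ball of an equivalent norm on \(X\).
Let \((\Sigma_j)\) be any sequence of slices of \(D\).
Each \(\Sigma_j\) meets \(C-C\), and so contains a set \(x_j-S_j\), where \(x_j\in C\) and \(S_j\) is a slice of \(C\).
By Baire's theorem, there is \(f\in M\) with \(\sup_{S_j}f=1\) for all \(j\).
Then \(f\neq0\) and
\[m(f,\Sigma_j)\leq f(x_j)-\sup\nolimits_{S_j}f<0\qquad(j\geq1).\]
By Lemma~\ref{lem:slice}, the dual of the new norm fails the BCP.
\end{proof}

\subsection{An SCD ball without a countable \texorpdfstring{\(\pi\)}{pi}-base}
A bounded convex set with a countable \(\pi\)-base for the weak topology is SCD \cite{AKMMS10}.
We show that the converse is false.
Taking \(F=X^*\) in the example, we also see that \(K\) cannot be replaced by \(B_{F^*}\) in Lemma~\ref{lem:boundary}.
The idea of combining an SCD set that has a large flat face with its negative comes from Kadets, P\'erez and Werner \cite{KPW18}.

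\begin{example}\label{ex:pi-base}
The space \(X=C[0,1]\oplus\mathbb R^2\) has an equivalent norm whose unit ball is SCD and has no countable \(\pi\)-base for the weak topology.
\end{example}
\begin{proof}
Let \(Y=C[0,1]\), let \((u_n)\) be dense in \(S_Y\), and choose \(f_n\in S_{Y^*}\) with \(f_n(u_n)=1\).
With \(\theta_n=\pi/(2n)\), we define
\[p_n=(u_n\cos\theta_n,\sin\theta_n,1),\qquad A=\overline{\conv}\{p_n:n\geq1\},\qquad D=\overline{\conv}(A\cup-A).\]
Then \(p_1=(0,1,1)\) and \(B_Y\times\{0\}\times\{1\}\subseteq A\subseteq B_Y\times[0,1]\times\{1\}\).
Hence \(D\) is the unit ball of an equivalent norm.
The functional \(g_n(y,t,s)=f_n(y)\cos\theta_n+t\sin\theta_n+s\) satisfies
\[g_n(p_n)=2,\qquad\sup_{j\neq n}g_n(p_j)\leq1+\sup_{j\neq n}\cos(\theta_n-\theta_j)<2,\qquad\sup_jg_n(-p_j)\leq0.\]
So the slices \(\{x\in D:\pm g_n(x)>2-1/k\}\) contain \(\pm p_n\), and their diameters tend to zero as \(k\to\infty\).
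Every slice of \(D\) contains some \(\pm p_n\), and hence one of these slices.
Thus \(D\) is SCD.

The relatively weakly open set \(U=\{(y,t,s)\in D:t>0,\ s<0\}\) contains \((0,\frac13,-\frac13)\).
Let \((U_n)\) be nonempty relatively weakly open subsets of \(U\).
For fixed \(n\), the set \(U_n\) contains a point
\[\lambda(y_1,t_1,1)-(1-\lambda)(y_2,t_2,1),\qquad(y_i,t_i,1)\in A,\quad 0\leq\lambda\leq1.\]
By the definition of \(U\), we have \(0<\lambda<1/2\) and \(t'=t_1-(1-\lambda)t_2/\lambda\in(0,t_1]\).
Hence \((y_1,t',1)\in A\), and
\[v\longmapsto\lambda(y_1,t',1)-(1-\lambda)(v,0,1)\]
is a weakly continuous map from \(B_Y\) to \(D\) that sends \(y_2\) to the chosen point.
It maps a basic weak neighbourhood \(W_n\) of \(y_2\) in \(B_Y\) into \(U_n\).

The sets \(W_n\) are defined by countably many measures.
We choose \(\gamma\in[0,1]\) that is an atom of none of them.
By changing a function near \(\gamma\), we see that \(\{v(\gamma):v\in W_n\}=[-1,1]\) for every \(n\).
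Thus the functional \((y,t,s)\mapsto y(\gamma)\) has oscillation greater than \(1\) on every \(U_n\).
The nonempty relatively weakly open set \(\{(y,t,s)\in U:|y(\gamma)|<1/2\}\) therefore contains no \(U_n\).
\end{proof}

\section{Nonseparable ranges and counterexamples}\label{sec:ranges}
The proof of Theorem~\ref{thm:A} depends on passing to smaller slices in the dual of the range.
We now build spaces with the BCP in which countably many slices cannot refine a prescribed family of sets.

\subsection{Norms on spaces of vector measures}
Let \(W\) be a separable Banach space and let \((D_n)_{n\geq1}\) be nonempty subsets of \(B_{W^*}\).
We assume that
\begin{equation}\label{eq:h}
h(w):=\sup_{n\geq1}m(w,D_n)>0\qquad(w\in W\setminus\{0\}).
\end{equation}
We put \(D_0=B_{W^*}\) and fix \(0<\rho<1\).

Let \(\Gamma\) be the Cantor set.
Let \(Y\) consist of the \(W\)-valued measures \(y=g\mu\), where \(\mu\) is a finite positive Borel measure on \(\Gamma\) and \(g\in L_1(\mu;W)\).
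With the variation norm \(\norm y_1=\int\norm g\,d\mu\), it is a Banach space, since every sequence in \(Y\) lies in a single \(L_1(\mu;W)\).
For a locally constant map \(\phi:\Gamma\to W^*\), we write \(\langle\phi,y\rangle=\int\langle\phi,g\rangle\,d\mu\).

We fix a countable dense set of finitely supported vectors in \(S_{\ell_2}\).
Let \((u_k,\nu_k)_{k\geq1}\) list, each infinitely often, all pairs formed by one of these vectors and a locally constant map \(\Gamma\to\{1,2,\dots\}\).
We choose \(n_1<n_2<\cdots\) with \(n_k\) beyond the supports of \(u_1,\dots,u_k\), and let
\[v_k=\rho u_k+\sqrt{1-\rho^2}\,e_{n_k}.\]
Then \(\norm{v_k}_2=1\) and \(|\langle v_j,v_k\rangle|=\rho|\langle v_j,u_k\rangle|\leq\rho\) for \(j<k\).
Separated systems of this kind occur in Partington's renorming theorem \cite{Partington82}.
We also put \(v_0=0\) and \(\nu_0\equiv0\).

For \(k\geq0\), let \(N_k\) be the set of functionals
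\[[k,\phi](\xi,y)=\langle\xi,v_k\rangle+\langle\phi,y\rangle\qquad(\xi\in\ell_2,\ y\in Y),\]
where \(\phi\) is locally constant and \(\phi(\gamma)\in D_{\nu_k(\gamma)}\) for every \(\gamma\in\Gamma\).
We define
\begin{equation}\label{eq:F}
F=\ell_2\oplus Y,\qquad\norm z=\sup\Bigl\{|\psi(z)|:\psi\in\bigcup\nolimits_{k\geq0}N_k\Bigr\}.
\end{equation}
We call \(\gamma\in\Gamma\) an atom of \((\xi,y)\in F\) if \(y(\{\gamma\})\neq0\).

\begin{proposition}\label{prop:range}
The space \(F\) is a Banach space, its norm is equivalent to \(\norm\xi_2+\norm y_1\), and \(\norm{(0,y)}=\norm y_1\).
Moreover, the following statements hold.
\begin{enumerate}
\item \(F\) has the BCP.
\item If \(h(w)\geq\rho\norm w\) for all \(w\), then for every \(0<\delta<\rho\) there are \(a>1\) and \(z_k\in S_F\) with \(S_F\subseteq\bigcup_{k\geq1}B(az_k,a-\delta)\).
\item For every separable subset of \(F\), some \(\gamma\in\Gamma\) is an atom of none of its elements.
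\item Suppose that \(\gamma\) is not an atom of \(z\in F\). For \([k,\phi]\in N_k\), \(f\in D_{\nu_k(\gamma)}\) and \(\varepsilon>0\), there is \([k,\tilde\phi]\in N_k\) such that
\[\tilde\phi(\gamma)=f\quad\text{and}\quad|[k,\tilde\phi](z)-[k,\phi](z)|<\varepsilon.\]
\end{enumerate}
\end{proposition}
\begin{proof}
The functions \(m(\cdot,D_n)\) are \(1\)-Lipschitz and vanish at \(0\).
Let \(y=g\mu\) and \(\varepsilon>0\).
By dominated convergence, there is a Borel map \(\nu:\Gamma\to\{1,2,\dots\}\) with finite range such that
\begin{equation}\label{eq:selection}
\int m(g(\gamma),D_{\nu(\gamma)})\,d\mu(\gamma)>\int h(g)\,d\mu-\varepsilon.
\end{equation}
Borel sets can be approximated by clopen sets in the measure \(\norm g\mu\), so \(\nu\) can be taken locally constant.
The same argument, with the singletons of a norming sequence in place of the \(D_n\), gives \(\sup_{\psi\in N_0}|\psi(\xi,y)|=\norm y_1\).
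Along the indices \(k\) with \((u_k,\nu_k)=(u,\nu)\), we have \(\langle\xi,v_k\rangle\to\rho\langle\xi,u\rangle\).
Together with \eqref{eq:selection}, this gives
\begin{equation}\label{eq:detection}
\sup_{k\geq1}m((\xi,y),N_k)\geq\rho\norm\xi_2+\int h(g)\,d\mu.
\end{equation}
Hence \(\max\{\rho\norm\xi_2,\norm y_1\}\leq\norm{(\xi,y)}\leq\norm\xi_2+\norm y_1\), which proves the first assertions.

Let \(z_k=(v_k,0)\in S_F\) for \(k\geq1\).
We fix \(z\in S_F\) and \(a\geq2/(1-\rho)\).
If \(\psi\in N_j\) with \(j\neq k\), then \(|\psi(az_k-z)|\leq a\rho+1\leq a-1\).
If \(\psi\in N_k\), then
\[|\psi(az_k-z)|\leq\bigl(a^2-2a\re\psi(z)+1\bigr)^{1/2}\leq a-\re\psi(z)+\frac1{2a}.\]
Therefore
\begin{equation}\label{eq:covering}
\norm{az_k-z}\leq a-m(z,N_k)+\frac1{2a}.
\end{equation}
By \eqref{eq:h} and \eqref{eq:detection}, we have \(m(z,N_k)>0\) for some \(k\geq1\).
So the balls \(B(az_k,r)\), with \(a\in\N\) and rational \(0<r<a\), cover \(S_F\).
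This proves (1).
Under the hypothesis of (2), the right side of \eqref{eq:detection} is at least \(\rho\) on \(S_F\).
It then suffices to take \(a\) in \eqref{eq:covering} so large that \(1/(2a)<\rho-\delta\).

Each element of \(F\) has countably many atoms, and \((\xi,y)\mapsto y(\{\gamma\})\) is continuous.
Since \(\Gamma\) is uncountable, (3) follows.
For (4), let \(z=(\xi,y)\), and let \(O\) be a clopen neighbourhood of \(\gamma\) on which \(\nu_k\) is constant.
We set \(\tilde\phi=f\) on \(O\) and \(\tilde\phi=\phi\) elsewhere.
The value at \(z\) changes by at most \(2|y|(O)\), which tends to \(2\norm{y(\{\gamma\})}=0\) as \(O\) shrinks.
\end{proof}

\subsection{Domains and the Radon--Nikod\'ym property}
For a unit vector \(w\) and \(0<\varepsilon<1\), let
\[C(w,\varepsilon)=\bigcup_{s>0}sB(w,\varepsilon).\]
This is an open convex cone that does not contain the origin.
Recall that a bounded set is dentable if it has slices of arbitrarily small diameter.

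\begin{definition}\label{def:conical}
The ball \(B_E\) is conically dentable in quotients if the following holds for every closed subspace \(H\subsetneq E\), with quotient map \(q:E\to E/H\).
There is \(w\in S_{E/H}\) such that, for every \(0<\varepsilon<1\), some slice \(S\) of \(B_E\) satisfies \(q(S)\subseteq C(w,\varepsilon)\).
\end{definition}

In this definition we may also require \(\inf_{x\in S}\norm{qx}>0\).
Indeed, \(S\) contains \(\{x\in B_E:\re f(x)>1-3\tau\}\) for some \(f\in S_{E^*}\) and \(0<\tau<1/3\).
If \(x\in B_E\) and \(\re f(x)>1-\tau\), then \((1-\tau)x+\tau B_E\subseteq S\).
Since \(0\notin q(S)\), we get \(\norm{qx}\geq\tau\) on this smaller slice.

\begin{lemma}\label{lem:obstruction}
Let \(E\) be separable and let \(q:E\to W=E/H\) be a quotient map.
Let \(w_n\in S_W\) and \(0<\varepsilon_n<1\) be such that the balls \(B(w_n,\varepsilon_n)\) cover \(S_W\), and no slice of \(B_E\) is mapped by \(q\) into any \(C(w_n,\varepsilon_n)\).
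Then the sets
\[D_n=\{f\in B_{W^*}:\re f(w_n)\geq\varepsilon_n\}\qquad(n\geq1)\]
satisfy \eqref{eq:h}, and \(\B(E,F)\) fails the BCP for the space \(F\) in \eqref{eq:F}.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:lower}
m(w,D_n)\geq\varepsilon_n-\norm{w-w_n},
\end{equation}
which gives \eqref{eq:h} by homogeneity.
Next, for every \(n\geq0\) and every slice \(S\) of \(B_E\),
\begin{equation}\label{eq:nonpositive}
\re f(qx)\leq0\quad\text{for some }x\in S\text{ and }f\in D_n.
\end{equation}
For \(n=0\), we take \(f=0\).
For \(n\geq1\), we choose \(x\in S\) with \(qx\notin C(w_n,\varepsilon_n)\).
By separation, there is \(f\in S_{W^*}\) with \(\re f(qx)\leq0\) and \(\re f\geq0\) on this cone.
The last inequality gives \(\re f(w_n)\geq\varepsilon_n\).

Let \((G_j)\) be any sequence in \(\B(E,F)\).
By Proposition~\ref{prop:range}(3), we choose \(\gamma\) that is not an atom of any \(G_jx\), \(x\in E\), \(j\geq1\).
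With \(\delta_\gamma\) the point mass at \(\gamma\), we define
\[Tx=(0,(qx)\delta_\gamma).\]
Then \(\norm T=1\).
We fix \(j\) and \(r<\norm{G_j}\).
There is a functional \([k,\phi]\in N_k\) for which
\[S=\{x\in B_E:\re[k,\phi](G_jx)>r\}\]
is nonempty.
We take \(x\in S\) and \(f\in D_{\nu_k(\gamma)}\) as in \eqref{eq:nonpositive}.
Proposition~\ref{prop:range}(4) gives \([k,\tilde\phi]\in N_k\) with \(\tilde\phi(\gamma)=f\) and \(\re[k,\tilde\phi](G_jx)>r\).
Hence
\[\norm{G_j-T}\geq\re[k,\tilde\phi](G_jx)-\re f(qx)>r.\]
Thus \(\norm{G_j-T}\geq\norm{G_j}\) for all \(j\), and the \(G_j\) are not the centres of a ball covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If \(E\) is nonseparable, then \(\B(E,F)\) fails the BCP already for one-dimensional \(F\), and all three assertions hold.
We assume that \(E\) is separable.

(1) Suppose that the condition of Definition~\ref{def:conical} fails for \(W=E/H\).
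For each \(w\in S_W\), there is \(\varepsilon(w)\in(0,1)\) such that no slice is mapped into \(C(w,\varepsilon(w))\).
Countably many of the balls \(B(w,\varepsilon(w))\) cover \(S_W\).
Lemma~\ref{lem:obstruction} and Proposition~\ref{prop:range}(1) give a space \(F\) with the BCP for which \(\B(E,F)\) fails it.

Conversely, suppose that \(B_E\) is conically dentable in quotients.
We define closed subspaces \(H_\kappa\) by transfinite recursion, starting with \(H_0=\{0\}\) and taking closures of unions at limit ordinals.
If \(H_\kappa\neq E\), let \(q_\kappa\) be the quotient map and let \(w_\kappa=q_\kappa x_\kappa\) be a vector given by Definition~\ref{def:conical}.
We let \(H_{\kappa+1}\) be the span of \(H_\kappa\) and \(x_\kappa\).
By separability, the process reaches \(E\) at a countable ordinal.
For each \(\kappa\) and \(n\geq2\), we choose a slice \(S_{\kappa,n}\) of \(B_E\) with
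\[q_\kappa(S_{\kappa,n})\subseteq C(w_\kappa,1/n)\quad\text{and}\quad\tau_{\kappa,n}:=\inf_{x\in S_{\kappa,n}}\norm{q_\kappa x}>0.\]

Let \(F\) have the BCP, and let \((V_j)\) be the weak-star slices of \(B_{F^*}\) given by Lemma~\ref{lem:slice}.
For \(T\in\B(E,F)\) of norm one, let \(\kappa\) be the least ordinal with \(Tx_\kappa\neq0\).
Then \(T\) vanishes on \(H_\kappa\), so \(T=\tilde Tq_\kappa\) with \(\|\tilde T\|=1\).
We choose \(j\) and \(n\geq2\) with \(m(\tilde Tw_\kappa,V_j)>2/n\).
For \(x\in S_{\kappa,n}\), we have \(q_\kappa x=sv\), where \(\norm{v-w_\kappa}<1/n\) and \(s\geq\tau_{\kappa,n}/2\).
Hence
\[\re y^*(Tx)=s\re y^*(\tilde Tv)\geq\frac{\tau_{\kappa,n}}{2n}\qquad(x\in S_{\kappa,n},\ y^*\in V_j).\]
By Lemma~\ref{lem:product}, \(\B(E,F)\) has the BCP.

(2) We choose \(0<\varepsilon<1\) such that every slice of \(B_E\) has diameter greater than \(6\varepsilon\).
Suppose that a slice lies in \(C(w,\varepsilon)\), where \(w\in S_E\).
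After shrinking it, we may assume that \(\norm x>1-\varepsilon\) on it.
Its points satisfy \(\|x/\norm x-w\|<2\varepsilon\), and hence \(\norm{x-w}<3\varepsilon\), a contradiction.
We can therefore apply Lemma~\ref{lem:obstruction} with \(H=\{0\}\), a dense sequence \((w_n)\) in \(S_E\), and \(\varepsilon_n=\rho=\varepsilon\).
By \eqref{eq:lower}, we have \(h(w)\geq\rho\norm w\), so \(F\) has the UBCP by Proposition~\ref{prop:range}(2).
Every slice of \(B_{c_0}\) has diameter \(2\), which gives the last statement of (2).

(3) We use two classical facts \cite[Chapters~V and~VII]{DU77}.
In a space with the RNP, every bounded closed convex set is the closed convex hull of its strongly exposed points.
A space without the RNP contains a nonempty bounded set \(A\) that is not dentable.
In the first case, for every equivalent norm and every closed \(H\subsetneq E\), the unit ball has a strongly exposed point \(x\notin H\).
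Then \(w=qx/\norm{qx}\) satisfies Definition~\ref{def:conical}.
In the second case, the closed absolutely convex hull of \(A+B_E\) is the unit ball of an equivalent norm.
Each of its slices contains a unimodular multiple of a translate of a slice of \(A\).
This ball is therefore not dentable, and (2) applies.
\end{proof}

\subsection{Dual spaces and injective tensor products}
For Theorem~\ref{thm:C}, the obstruction must have finite rank and the sets \(D_n\) must be thin slices.
Both requirements are met by a finite-dimensional space built from the disjointness relation on words.

\begin{lemma}\label{lem:finite}
For every \(0<\varepsilon<1\), there are a finite-dimensional space \(W\) and a nonzero bilinear form \(b\) on \(W^*\times W^*\) with the following property.
For all \(w,w'\in S_W\), there are \(f,f'\in B_{W^*}\) such that
\[\re f(w)\geq1-\varepsilon,\qquad\re f'(w')\geq1-\varepsilon,\quad\text{and}\quad b(f,f')=0.\]
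\end{lemma}
\begin{proof}
Let \(\eta=\varepsilon/3\) and \(t=\varepsilon/2\), and choose an integer \(d\geq2/(\eta t)^2\).
Let \(\Omega\) be the set of words of length \(d\) in an alphabet of \(d^2\) letters.
For \(\sigma\in\Omega\), let \(\sigma^{i,s}\) be the word obtained by replacing its \(i\)th letter by \(s\).
Let \(W\) be the space of scalar functions on \(\Omega\).
We define functionals on \(W\) by
\[\ev_\sigma(w)=w(\sigma)\quad\text{and}\quad\partial_\sigma(w)=\frac1{\eta d^3}\sum_{i,s}\bigl(w(\sigma)-w(\sigma^{i,s})\bigr),\]
and give \(W\) the norm
\[\norm w=\max_{\sigma\in\Omega}\max\{|\ev_\sigma(w)|,|\partial_\sigma(w)|\}\leq\frac2\eta\norm w_\infty.\]
The evaluations form a basis of \(W^*\).
We put \(b(\ev_\sigma,\ev_\tau)=1\) if no letter occurs in both \(\sigma\) and \(\tau\), and \(b(\ev_\sigma,\ev_\tau)=0\) otherwise.
This defines a symmetric bilinear form.
We fix words \(\sigma_0,\tau_0\) with \(b(\ev_{\sigma_0},\ev_{\tau_0})=1\).

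If \(\sigma\) and \(\tau\) share no letter, then \(\sigma^{i,s}\) and \(\tau\) share one only when \(s\) occurs in \(\tau\).
If the letter in position \(i_0\) of \(\sigma\) occurs in \(\tau\), then \(\sigma^{i,s}\) and \(\tau\) share a letter whenever \(i\neq i_0\).
In both cases, the replacement changes the value of \(b\) for at most a proportion \(1/d\) of the pairs \((i,s)\).
Thus the function \(\tau\mapsto b(\partial_\sigma,\ev_\tau)\) is bounded by \(1/(\eta d)\), and its norm in \(W\) is at most \(2/(\eta^2d)\leq t^2\).
In other words,
\begin{equation}\label{eq:small}
|b(\partial_\sigma,f')|\leq t^2\qquad(\sigma\in\Omega,\ f'\in B_{W^*}).
\end{equation}

Let \(w,w'\in S_W\).
The conclusion is unaffected if we multiply them by unimodular scalars.
We may therefore assume that \(f_0(w)=f_0'(w')=1\), where each of \(f_0,f_0'\) is one of the functionals \(\ev_\sigma\), \(\partial_\sigma\).

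Suppose first that \(f_0=\ev_\sigma\) and \(f_0'=\ev_\tau\).
The numbers \(1-\re w(\sigma^{i,s})\) are nonnegative, and their average is at most \(\eta=\varepsilon/3\).
So for at least two thirds of the letters \(s\), there is \(i\) with \(\re w(\sigma^{i,s})\geq1-\varepsilon\).
The same holds for \(w'\) and \(\tau\).
Hence some letter \(s\) works for both, say in positions \(i\) and \(i'\).
The functionals \(f=\ev_{\sigma^{i,s}}\) and \(f'=\ev_{\tau^{i',s}}\) are as required, since both words contain \(s\).

In the remaining case, we may assume by symmetry that \(f_0=\partial_\sigma\).
We choose the sign in
\[f'=(1-t)f_0'\pm t\,\ev_{\tau_0}\]
so that \(|b(\ev_{\sigma_0},f')|\geq t\), which is possible because the two values differ by \(2t\).
We then put
\[f=(1-t)f_0+t\zeta\,\ev_{\sigma_0},\qquad\zeta=-\frac{(1-t)\,b(f_0,f')}{t\,b(\ev_{\sigma_0},f')}.\]
Then \(b(f,f')=0\), and \(|\zeta|\leq1\) by \eqref{eq:small}.
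Hence \(f,f'\in B_{W^*}\), and both \(\re f(w)\) and \(\re f'(w')\) are at least \(1-2t=1-\varepsilon\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We choose \(\delta<\rho<1\) and take \(W\) and \(b\) from Lemma~\ref{lem:finite} with \(\varepsilon=1-\rho\).
Let \((w_n)\) be dense in \(S_W\), and let
\[D_n=\{f\in B_{W^*}:\re f(w_n)\geq\rho\}\qquad(n\geq1).\]
Then \(h(w)\geq\rho\norm w\), so the space \(F\) in \eqref{eq:F} has the stated covering by Proposition~\ref{prop:range}(2).
By Lemma~\ref{lem:finite}, the form \(b\) has a zero on \(D_n\times D_{n'}\) for all \(n,n'\geq0\).

Since \(W\) is finite dimensional, \(Y=C(\Gamma;W^*)^*\).
The functionals \([k,\phi]\) belong to the separable space \(X=\ell_2^*\oplus C(\Gamma;W^*)\), whose dual is \(\ell_2\oplus Y\).
They define an equivalent norm on this dual.
By the bipolar theorem, the closed absolutely convex hull of \(\bigcup_kN_k\) is the unit ball of an equivalent norm on \(X\), and \(X^*=F\) isometrically for this norm.
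We identify operators from \(X\) to \(X^*\) with bounded bilinear forms \(G\) on \(X\times X\), so that
\[\norm G=\sup\Bigl\{|G(x,x')|:x,x'\in\bigcup\nolimits_kN_k\Bigr\}.\]

Let \((G_j)\) be any sequence of such forms.
By Proposition~\ref{prop:range}(3), we choose \(\gamma\) that is not an atom of any of the vectors \(G_j(x,\cdot)\), \(G_j(\cdot,x)\in F\), where \(x\in X\) and \(j\geq1\).
We define
\[T\bigl((\xi^*,\phi),(\xi'^*,\phi')\bigr)=c\,b(\phi(\gamma),\phi'(\gamma)),\]
where \(c>0\) is chosen so that \(\norm T=1\).
The corresponding operator has rank at most \(\dim W\).

We fix \(j\) and \(r<\norm{G_j}\), and choose \(x=[k,\phi]\in N_k\) and \(x'=[l,\phi']\in N_l\) with \(|G_j(x,x')|>r\).
There are \(f\in D_{\nu_k(\gamma)}\) and \(f'\in D_{\nu_l(\gamma)}\) with \(b(f,f')=0\).
Proposition~\ref{prop:range}(4), applied to \(G_j(\cdot,x')\), gives \(\tilde x=[k,\tilde\phi]\in N_k\) with \(\tilde\phi(\gamma)=f\) and \(|G_j(\tilde x,x')|>r\).
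Applied to \(G_j(\tilde x,\cdot)\), it then gives \(\tilde x'=[l,\tilde\phi']\in N_l\) with \(\tilde\phi'(\gamma)=f'\) and \(|G_j(\tilde x,\tilde x')|>r\).
Since \(T(\tilde x,\tilde x')=0\), we have \(\norm{G_j-T}>r\).
Consequently,
\[\norm{G_j-T}\geq\norm{G_j}\qquad(j\geq1).\]
Thus countably many balls of \(\B(X,X^*)\) that miss the origin cannot cover the finite-rank operators of norm one.
This proves the assertion for every subspace containing \(\F(X,X^*)\).
The closure of \(\F(X,X^*)\) is \(X^*\widehat\otimes_\varepsilon X^*\), which gives the last statement.
\end{proof}

\end{document}
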